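\documentclass{article}

\title{\textbf{The definable reals of a $\beta$-model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\leh}{\le_{\mathrm{HYP}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Capt}{\mathrm{Cap}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\IS}{\mathrm{I}\Sigma}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
  We prove that a set of reals is the set of definable reals of some
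  $\beta$-model if and only if it is a countable hyperarithmetical
  ideal.  We also prove that for every real $A$ there is a countable
  $\beta$-model in which $X$ is definable from $Y$ exactly when $X$ is
  hyperarithmetical in $Y\oplus A$, and that the theory of such a
  model can code any given set of integers.  These results extend
  Simpson's theorem on symmetric $\beta$-models.  In addition we
  answer two questions of Simpson about $\WKLo$.
\end{abstract}

\tableofcontents

\section{The main results}
\label{sec:main}

We are concerned with definability in $\beta$-models of second order
arithmetic.  For background see \cite[Chapter VII]{sosoa}.  A
\emph{real} is an element of $\omega^\omega$, and an $\omega$-model is
identified with the set of reals whose graphs it contains.  With this
convention, a nonempty set $M$ of reals is a $\beta$-model exactly
when every nonempty $\Sigma^1_1$ set with parameters in $M$ has a
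member in $M$.

A real $X\in M$ is \emph{definable from} $Y\in M$ if it is the unique
solution in $M$ of a formula with parameter $Y$.  It is
\emph{definable} if no parameter is needed.  A set $S\subseteq\omega$,
not necessarily in $M$, is \emph{definable over} $M$ if
$S=\{n:M\models\varphi(n)\}$ for some formula $\varphi$.  We apply the
same term to reals by way of their graphs.  Parameters are allowed
only when we say so.

Write $X\leh Y$ if $X$ is hyperarithmetical in $Y$, and put
$\HYP(Y)=\{X:X\leh Y\}$ and $\HYP=\HYP(0)$.  Friedman \cite[Theorem
4.3]{f-icm} announced that there is a $\beta$-model whose definable
reals are just those in $\HYP$.  Simpson \cite[Theorems 1.1 and
1.3]{symm} gave a proof, and showed further that some countable
$\beta$-model satisfies
\begin{quote}
  $(*)\qquad$ for all $X$ and $Y$, $X$ is definable from $Y$ if and
  only if $X\leh Y$.
\end{quote}

Thus $\HYP$ is the smallest possible set of definable reals.  Our
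first theorem determines all of the possibilities.  By an \emph{ideal}
we mean a nonempty set of reals which is closed under $\oplus$ and
closed downward under $\leh$.

\begin{thm}\label{thm:ideal}
  For any set $I$ of reals, the following are equivalent.
  \begin{enumerate}
  \item $I$ is the set of definable reals of some $\beta$-model.
  \item $I$ is the set of definable reals of some countable
    $\beta$-model.
  \item $I$ is a countable ideal.
  \end{enumerate}
\end{thm}

The implication from 2 to 1 is trivial.  That 1 implies 3 is easy:
there are only countably many formulas, $\beta$-models are closed
under $\oplus$ and $\leh$, and $\Sigma^1_1$ definitions are absolute
to them.  We prove that 3 implies 2 in \S\ref{sec:ideal}.

When the ideal is principal, we can also prescribe relative
definability.

\begin{thm}\label{thm:rel}
  Let $A$ be a real and let $S\subseteq\omega$.  There exists a
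  countable $\beta$-model $M$ containing $A$ such that
  \begin{enumerate}
  \item for all $X,Y\in M$, $X$ is definable from $Y$ if and only if
    $X\leh Y\oplus A$;
  \item $S$ is definable over $M$.
  \end{enumerate}
\end{thm}

Simpson's theorem is the case $A=0$, $S=\emptyset$.  The relation in
part 1 is the smallest possible, since in any $\beta$-model in which
$A$ is definable, $X\leh Y\oplus A$ implies that $X$ is definable from
$Y$.

The generic $\beta$-models of \cite[\S1]{symm} all have the same
theory.  By contrast:

\begin{cor}
  There are $2^{\aleph_0}$ countable $\beta$-models of $(*)$, no two
  of them elementarily equivalent.
\end{cor}

\begin{proof}
  Take $A=0$ and let $S$ vary.  The sets definable over $M$ are
  countable in number and are determined by the theory of $M$.
\end{proof}

\begin{rem}
  Relativizing \cite{symm} to $A$ gives only the ``only if'' half of
  part 1 of Theorem \ref{thm:rel}.  It does not make $A$ definable.
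  Indeed, by \cite[Lemma 1.5]{symm}, Simpson's original model is
  already generic over its own nondefinable members.  The problem is
  to write an arbitrary real into the theory of a model without making
  unwanted reals definable.  We do not know whether the relative
  statement holds for every countable ideal; see Question
  \ref{que:all}.
\end{rem}

\begin{rem}
  Reals have been coded into the theories of models of set theory by
  many authors; see for instance Hamkins/Linetsky/Reitz \cite{hlr} and
  Hanson/Watson \cite{hw}.  Here the model may have no nonrecursive
  ordinals, and our coding is different.  It uses slaloms on widely
  separated scales, an idea familiar from Goldstern/Shelah \cite{gs}.
  Forcing with finitely many $\Sigma^1_1$ constraints, and the use of
  permutations to rule out definitions, come from \cite{symm}.
\end{rem}

\section{Generic models}
\label{sec:generic}

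Let $O^A$ denote the hyperjump of $A$.  It is definable from the
parameter $A$ over any $\beta$-model containing $A$.  We use the
following facts and their relativizations; see Sacks \cite{sacks}.
\begin{itemize}
\item Every nonempty $\Sigma^1_1$ set has a member $X$ with
  $\omega_1^X=\omega_1^{\mathrm{CK}}$ (Gandy).
\item If $\omega_1^X>\omega_1^{\mathrm{CK}}$ then $O\leh X$ (Spector).
\item Every total $\Pi^1_1$ relation on $\omega$ has a
  hyperarithmetical selector (Kreisel).
\item Every $\Sigma^1_1$ subset of $O$ is bounded below
  $\omega_1^{\mathrm{CK}}$.
\item The member of a $\Sigma^1_1$ singleton is hyperarithmetical.
\end{itemize}

Fix a countable ideal $I$.  A relation among finitely many reals is
\emph{basic} if it is $\Pi^0_1$ in some member of $I$.  A \emph{frame}
is a pair $(N,\R)$, where $N\supseteq I$ is a set of reals and $\R$ is
a countable collection of relations on $N$ which includes the
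restrictions of all basic relations.

A \emph{condition} is a finite set of formulas
$R(x_{j_1},\dots,x_{j_r})$, $R\in\R$, which has a solution in $N$.
Solutions of conditions are always understood to lie in $N$.  We say
that $q$ \emph{extends} $p$ if $q\supseteq p$.  Note that if several
conditions pairwise share only the variable $x_0$, and have solutions
with the same value of $x_0$, then their union is a condition.

There are countably many conditions.  A filter is \emph{generic} if it
meets a fixed countable family of dense sets.  We take this family to
be closed under permutations of finitely many variables, and large
enough for the forcing theorem and for the density arguments below.  A
generic filter determines reals $G_j$, where $G_j(t)=v$ if and only if
the formula $x_j(t)=v$ occurs in the filter.  We call
$M=\{G_j:j\in\omega\}$ a \emph{generic model} for the frame.

We force sentences of second order arithmetic with constants $x_j$ for
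$G_j$.  As usual, a sentence holds in $M$ if and only if some
condition in the filter forces it.  Also, $p$ forces $\varphi$ if and
only if $\pi(p)$ forces $\pi(\varphi)$, for any permutation $\pi$ of
finitely many variables.

If $R(\bar x)$ occurs in the filter, then the corresponding tuple
$\bar G$ lies in the topological closure of $R$.  This is because
$R(\bar x)$ is compatible with each finite amount of information about
$\bar G$.  In particular, basic formulas in the filter are true of
$\bar G$.

Conditions can also record $\Pi^1_1$ facts.  Let $\psi(\bar x)$ be
$\Pi^1_1$ with a parameter $A\in I$.  Let $T_\psi(\bar x)$ be the
usual tree, uniformly recursive in $\bar x\oplus A$, which is well
founded exactly when $\psi(\bar x)$ holds.  For a well ordering
$\prec$ in $I$, let $\psi^\prec(\bar x,e)$ say that $e$ maps
$T_\psi(\bar x)$ into $\prec$, sending proper extensions to smaller
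values.  This relation is basic, and it implies $\psi(\bar x)$.

Say that $N\supseteq I$ \emph{has the same ordinals as} $I$ if every
well ordering in $N$ is isomorphic to one in $I$.  For such a
$\beta$-model $N$ we clearly have:
\begin{quote}
  $(\dagger)\quad$ if $\bar X\in N$ and $\psi(\bar X)$ holds, then
  $\psi^\prec(\bar X,E)$ holds for some well ordering ${\prec}\in I$
  and some $E\in N$.
\end{quote}

\begin{lem}\label{lem:beta}
  Suppose that either (a) $N$ is a $\beta$-model with the same
  ordinals as $I$, or (b) $N=\omega^\omega$ and $\R$ consists of the
  basic relations.  Then every generic model is a $\beta$-model which
  includes $I$ and has the same ordinals as $I$.
\end{lem}

\begin{proof}
  Let $p$ be a condition and let $Q(\bar x,\bar u)$ be basic, where
  $\bar x$ are variables of $p$ and $\bar u$ are new.  Let $\psi(\bar
  x)$ be $\lnot\,\exists\bar u\,Q(\bar x,\bar u)$.  Take a solution of
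  $p$, with values $\bar X$ for $\bar x$.  In case (b), use Gandy's
  theorem to arrange that $\omega_1^{\bar X\oplus A}=\omega_1^A$,
  where $A\in I$ computes the parameters of $p$ and $Q$.

  If $\psi(\bar X)$ fails, then $p\cup\{Q(\bar x,\bar u)\}$ is a
  condition.  If it holds, then $p\cup\{\psi^\prec(\bar x,e)\}$ is a
  condition for some well ordering ${\prec}\in I$ and a new variable
  $e$.  Hence, for all $\bar G$ in a generic model $M$ and all basic
  $Q$, either $Q(\bar G,\bar u)$ has a solution in $M$, or
  $T_\psi(\bar G)$ is well founded with rank bounded by a well
  ordering in $I$.  It follows that $M$ is a $\beta$-model including
  $I$.  Taking $Q(x,u)$ to say that $u$ is a descending sequence in
  $x$, we see that $M$ has the same ordinals as $I$.
\end{proof}

We also need the following well known effective version.

\begin{lem}\label{lem:low}
  For each real $A$ there is a $\beta$-model which contains $A$, has
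  the same ordinals as $\HYP(A)$, and has an enumeration recursive in
  $O^A$.  This model does not contain $O^A$.
\end{lem}

\begin{proof}
  Carry out case (b) above using only $\Pi^0_1(A)$ relations and
  $A$-recursive well orderings.  The set of conditions is then
  $\Sigma^1_1(A)$.  So $O^A$ computes a sequence of conditions which
  decides every value $x_j(t)$ and meets the dense sets used in the
  proof.  The last assertion holds because $O^A$ computes a well
  ordering of type $\omega_1^A$.
\end{proof}

\section{Coding a set into the theory}
\label{sec:code}

In this section we prove a general coding theorem, from which both
main results will follow.

Fix a recursive partition of $\omega$ into infinite sets $L_n$,
$n\in\omega$.  Put $a(-1)=0$ and
\[
  a(i)=(i+1)^3\,(a(i-1)+1).
\]
Let $b(i)$ be the least power of $2$ such that
\[
  b(i)>a(i)\,\bigl(b(0)\cdots b(i-1)\bigr)^i .
\]
For a real $X$, let $X[i]$ be the remainder of $X(i)$ modulo $b(i)$.

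A \emph{slalom} is a function $g$ such that
$g(i)\subseteq\{0,\dots,b(i)-1\}$ and $|g(i)|\le a(i)$ for all $i$.
It is \emph{narrow} if $|g(i)|\le a(i)/(i+1)$ for all $i$.  We say
that $g$ \emph{captures} $X$ \emph{on} $L\subseteq\omega$ if $X[i]\in
g(i)$ for all but finitely many $i\in L$.  The plan is to arrange that
$n\in S$ if and only if some slalom, definable over $M$ with
parameters, captures every member of $M$ on $L_n$.

We need three notions concerning a frame $(N,\R)$.
\begin{itemize}
\item The frame is \emph{recursive in} $\Omega$ if $N$ has an
  $\Omega$-recursive enumeration under which each $R\in\R$ becomes an
  $\Omega$-recursive relation on indices.  No uniformity in $R$ is
  required.
\item The frame is \emph{flexible} if for each $Y\in N$ there is a
  condition $\rho$, having a solution with $x_0=Y$, with the following
  property.  For each condition $q\supseteq\rho$ there is $Y'\in N$
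  such that, for all sufficiently large $i$ and all $v<b(i)$, $q$ has
  a solution with $x_0=Y'$ and $x_1[i]=v$.
\item A real $X$ is \emph{isolated over} $Y$ if some condition has a
  solution with $x_0=Y$, and all of its solutions with $x_0=Y$ have
  $x_1=X$.
\end{itemize}

\begin{thm}\label{thm:code}
  Let $N\supseteq I$ be a $\beta$-model with the same ordinals as $I$.
  Let $(N,\R)$ be a flexible frame which is recursive in $\Omega$, and
  let $S\subseteq\omega$.  Then there is a countable $\beta$-model
  $M\supseteq I$ with the following properties.
  \begin{enumerate}
  \item $M$ meets the closure of each nonempty unary relation in $\R$.
  \item If $\Omega$ is definable over $M$ with parameters, then $S$ is
    definable over $M$.
  \item If every real isolated over $0$ belongs to $I$, then every
    definable real of $M$ belongs to $I$.
  \item Let $A\in I$, and suppose that $X\leh Y\oplus A$ whenever $X$
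    is isolated over $Y$.  Then $X\leh Y\oplus A$ whenever $X$ is
    definable from $Y$ in $M$.
  \end{enumerate}
\end{thm}

To construct $M$, let $g_0,g_1,\dots$ be an $\Omega''$-recursive list
of the $\Omega$-recursive narrow slaloms, and put
$f(i)=\bigcup_{e\le i}g_e(i)$.  Then $f$ is a slalom which is
arithmetical in $\Omega$.  Every $\Omega$-recursive narrow slalom $g$
satisfies $g(i)\subseteq f(i)$ for almost all $i$.  In particular, $f$
captures every member of $N$ on $\omega$.

Put $L=\bigcup_{n\in S}L_n$ and
\[
  \Capt_k=\{X\in N:X[i]\in f(i)\text{ for all }i\in L
  \text{ with }i\ge k\}.
\]
Let $M$ be a generic model for the frame
$(N,\R\cup\{\Capt_k:k\in\omega\})$.  For the rest of this section,
conditions and forcing refer to this larger frame, while flexibility
and isolation still refer to $(N,\R)$.  For a condition $p$, let $p^-$
be the result of deleting all formulas $\Capt_k(x_j)$ from $p$.

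The first lemma says that the new constraints are automatically
satisfied by suitable small perturbations of a solution.

\begin{lem}\label{lem:perturb}
  Let $\bar X$ be a solution of a condition $p$.  Let $F_m$,
  $m\in\omega$, be finite sets of solutions of $p^-$, given by an
  $\Omega$-recursive sequence of finite sets of indices.  Assume:
  \begin{enumerate}
  \item[(i)] each member of $F_m$ agrees with $\bar X$, in every
    coordinate, on all arguments less than $m$;
  \item[(ii)] if $j\in L$ and $j\ge m$, then there are at most
    $a(j-1)+1$ distinct tuples $\bar X'[j]$ with $\bar X'\in F_m$.
  \end{enumerate}
  Then for all sufficiently large $m$, every member of $F_m$ is a
  solution of $p$.
\end{lem}

\begin{proof}
  Let $r$ be the number of variables of $p$.  Let $h(j)$ be the set of
  all $X'[j]$ such that $X'$ is a coordinate of a member of
  $F_0\cup\dots\cup F_j$.  Put $g(j)=h(j)$ if $|h(j)|\le a(j)/(j+1)$,
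  and $g(j)=\emptyset$ otherwise.  Then $g$ is an $\Omega$-recursive
  narrow slalom.  For $j\in L$ with $j\ge r$, (ii) gives
  \[
    |h(j)|\le r\,(j+1)\,(a(j-1)+1)\le a(j)/(j+1).
  \]
  Hence there is $j_0$ such that $h(j)\subseteq f(j)$ for all $j\in L$
  with $j\ge j_0$.

  Let $m\ge j_0$, $\bar X'\in F_m$ and $j\in L$.  If $j<m$, then $\bar
  X'[j]=\bar X[j]$ by (i).  If $j\ge m$, then every entry of $\bar
  X'[j]$ lies in $f(j)$.  So $\bar X'$ satisfies each formula
  $\Capt_k(x_l)$ that $\bar X$ satisfies.
\end{proof}

\begin{lem}\label{lem:isolate}
  Suppose that $p$ forces $x_1$ to be the unique $X$ such that
  $\varphi(X,x_0)$, where $\varphi$ has no other parameters.  If $\bar
  X$ is a solution of $p$, then $X_1$ is isolated over $X_0$.
\end{lem}

\begin{proof}
  Suppose not.  For each $m$, the formulas of $p^-$ together with the
  formulas $x_l\rest m=X_l\rest m$ fail to isolate $X_1$ over $X_0$.
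  So $p^-$ has a solution $\bar X'$ which agrees with $\bar X$ below
  $m$ and has $X'_0=X_0$ and $X'_1\ne X_1$.  Since equality is basic,
  we can find such a solution recursively in $\Omega$.  Let $F_m$ be
  its singleton.  By Lemma \ref{lem:perturb}, one of these $\bar X'$
  is a solution of $p$.

  Fix $t$ with $X'_1(t)\ne X_1(t)$.  Let $\pi$ fix $x_0$ and move the
  other variables of $p$ to new ones.  Then
  \[
    p\cup\pi(p)\cup\{x_1(t)=X_1(t),\ \pi(x_1)(t)=X'_1(t)\}
  \]
  is a condition.  It forces that $\varphi(X,x_0)$ has two distinct
  solutions, a contradiction.
\end{proof}

\begin{lem}\label{lem:escape}
  If $n\notin S$, then no slalom definable over $M$ with parameters
  captures every member of $M$ on $L_n$.
\end{lem}

\begin{proof}
  Suppose that $p$ forces that a certain formula with parameter $x_0$
  defines such a slalom $g$.  Let $Y$ be the value of $x_0$ in some
  solution of $p$, and take $\rho$ for $Y$ as in the definition of
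  flexibility.  Rename the variables of $\rho$ other than $x_0$ so
  that they do not occur in $p$, and write $z$ for the renamed $x_1$.
  Then $p\cup\rho$ is a condition.  Extend it to a condition $q$
  which, for some specific $k$, forces
  \[
    z[i]\in g(i)\quad\text{for all }i\in L_n\text{ with }i\ge k.
  \]
  Let $\bar X$ be a solution of $q$, and let $r$ be the number of
  variables of $q$.

  Given $m$, apply flexibility to $q^-$ together with the formulas
  $x_l\rest m=X_l\rest m$.  We obtain $i\in L_n$ with $i>m,k,r$, and
  $b(i)$ solutions of $q^-$ which agree with $\bar X$ below $m$, have
  a common value of $x_0$, and have distinct values of $z[i]$.  There
  are at most $(b(0)\cdots b(i-1))^r$ possible sequences $\langle\bar
  X'[j]:j<i\rangle$.  By the choice of $b(i)$, some $a(i)+1$ of our
  solutions have the same sequence.

  Search recursively in $\Omega$ for such an $i=i_m$ and such a set
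  $F_m$ of $a(i_m)+1$ solutions.  We check hypothesis (ii) of Lemma
  \ref{lem:perturb}.  Let $j\in L$.  Then $j\ne i_m$, because
  $n\notin S$.  If $j<i_m$, there is only one tuple $\bar X'[j]$.  If
  $j>i_m$, there are at most $a(i_m)+1\le a(j-1)+1$ of them.

  Thus for some $m$ all members of $F_m$ are solutions of $q$.  Take
  $a(i_m)+1$ copies of $q$ which pairwise share only $x_0$, one for
  each member of $F_m$.  To each copy add the formula specifying the
  corresponding value of $z[i_m]$.  The union is a condition, and it
  forces $|g(i_m)|>a(i_m)$.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
  By Lemma \ref{lem:beta}, $M$ is a $\beta$-model including $I$.  Part
  1 holds because $R(x_j)$, with $x_j$ new, can be added to any
  condition when $R$ is nonempty.

  Since $f$ captures every member of $N$, for each $j$ it is dense to
  contain some formula $\Capt_k(x_j)$.  The requirement defining
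  $\Capt_k$ is closed, so $f$ captures every member of $M$ on $L$.
  Under the hypothesis of part 2, there are a formula $\theta$ and a
  real $Y_0\in M$ such that $f(i)=\{v:M\models\theta(Y_0,i,v)\}$ for
  all $i$.  Let $\sigma(n)$ be the formula
  \begin{quote}
    there exists $Y$ such that $i\mapsto\{v:\theta(Y,i,v)\}$ is a
    slalom which captures every real on $L_n$.
  \end{quote}
  If $n\in S$, then $Y_0$ witnesses $\sigma(n)$ in $M$.  If $n\notin
  S$, then $\sigma(n)$ fails in $M$ by Lemma \ref{lem:escape}.  This
  proves part 2.

  For part 4, suppose that one of the $G_j$ is definable from another.
  For ease of notation let these be $G_1$ and $G_0$.  Choose $p$ in
  the filter as in Lemma \ref{lem:isolate}.  Let $q$ extend $p$ and
  let $\bar X$ solve $q$.  Then $X_1$ is isolated over $X_0$, so $\bar
  X$ satisfies the $\Pi^1_1$ formula $\psi$ which says $x_1\leh
  x_0\oplus A$.  By $(\dagger)$, we can extend $q$ by a formula
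  $\psi^\prec(x_0,x_1,e)$.  By density, $G_1\leh G_0\oplus A$.

  For part 3, argue in the same way, choosing a variable $x_0$ such
  that the formula $x_0=0$ belongs to $p$.  Now $X_1\in I$, so $q$ can
  be extended by the basic formula $x_1=X_1$.  By density, $G_1\in I$.
\end{proof}

\section{Principal ideals}
\label{sec:principal}

We now prove Theorem \ref{thm:rel}.  Put $I=\HYP(A)$, let $N$ be given
by Lemma \ref{lem:low}, and let $\R$ consist of the basic relations.
This frame is recursive in $\Omega=(O^A)'$.

\begin{lem}\label{lem:principal}
  This frame is flexible.  If $X$ is isolated over $Y$, then $X\leh
  Y\oplus A$.
\end{lem}

\begin{proof}
  For a condition $q$ and $Y\in N$, let $H(q,Y)$ be the set of values
  of $x_1$ in tuples of reals, not necessarily from $N$, which satisfy
  $q$ and have $x_0=Y$.  This set is $\Sigma^1_1(Y\oplus A)$.  Since
  $N$ is a $\beta$-model, any neighborhood which meets $H(q,Y)$
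  contains the value of $x_1$ in a solution from $N$ with $x_0=Y$.  So
  if $q$ isolates $X$ over $Y$, then $H(q,Y)=\{X\}$, and hence $X\leh
  Y\oplus A$.

  Now consider the relation
  \begin{quote}
    $x_1$ meets every dense subset of $\omega^{<\omega}$ which is
    hyperarithmetical in $x_0\oplus A$.
  \end{quote}
  It is $\Sigma^1_1(A)$, by Kleene's theorem on quantification over
  hyperarithmetical reals.  Write it as $\exists x_2\,Q(x_0,x_1,x_2)$
  with $Q$ basic, and put $\rho=\{Q(x_0,x_1,x_2)\}$.  For each $Y\in
  N$ there is a solution of $\rho$ with $x_0=Y$, because $N$ is a
  $\beta$-model.

  Let $q\supseteq\rho$ have a solution with $x_0=Y'$ and $x_1=Z$.
  Suppose that $H(q,Y')$ is nowhere dense.  Then the strings having no
  extension in $H(q,Y')$ form a dense $\Pi^1_1(Y'\oplus A)$ set.  By
  Kreisel's theorem, this set has a dense subset which is
  hyperarithmetical in $Y'\oplus A$.  The real $Z$ meets this subset,
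  contradicting $Z\in H(q,Y')$.  So $H(q,Y')$ is dense in the
  neighborhood of some string $\tau$.  Consequently, for all
  $i\ge|\tau|$ and $v<b(i)$, $q$ has a solution with $x_0=Y'$ and
  $x_1[i]=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
  Apply Theorem \ref{thm:code} to this frame, with $S$ replaced by the
  join of $S$ and the graph of $A$.  Since $\Omega$ is definable over
  $M$ from the parameter $A$, part 2 shows that $S$ and $A$ are
  definable over $M$.  Hence $X\leh Y\oplus A$ implies that $X$ is
  definable from $Y$.  The converse follows from part 4 and Lemma
  \ref{lem:principal}.
\end{proof}

\section{Arbitrary ideals}
\label{sec:ideal}

For a general countable ideal $I$, the real $\Omega$ must know an
enumeration of $I$, and no member of $I$ need supply one.  Nor can we
simply put an upper bound of $I$ into the model.  For example, let $I$
be generated by the finitely iterated hyperjumps.  The join of these
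hyperjumps is hyperarithmetical in every upper bound of $I$, and it
would be a definable real outside $I$.  We shall instead hide an
enumeration of $I$ in a sparse set of values of a Cohen generic real.

Our first lemma is essentially known; compare Greenberg/Monin
\cite{gm}.  Say that $C$ is \emph{Cohen generic over} $J$ if it meets
every dense set of Cohen conditions belonging to $J$.  Put
\[
  J[C]=\{X:X\le_TZ\oplus C\text{ for some }Z\in J\}.
\]

\begin{lem}\label{lem:cohen}
  If $J$ is a $\beta$-model and $C\in2^\omega$ is Cohen generic over
  $J$, then $J[C]$ is a $\beta$-model with the same ordinals as $J$.
\end{lem}

\begin{proof}
  We use two standard facts; see Kechris \cite{kechris} and Sacks
  \cite[\S IV.3]{sacks}.
  \begin{enumerate}
  \item[(a)] The set $\{Y:\omega_1^{Z\oplus Y}=\omega_1^Z\}$ is
    $\Sigma^1_1(Z)$ and comeager.
  \item[(b)] If $H\subseteq2^\omega$ is $\Sigma^1_1(Z)$, then
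    $W=\{\sigma:H\text{ is meager in }[\sigma]\}$ is $\Pi^1_1(Z)$.
    For each $\sigma\in W$, the set $H\cap[\sigma]$ is disjoint from a
    dense $G_\delta$ set with a code in $\HYP(Z)$.
  \end{enumerate}

  Let $Z\in J$ and $H=\{Y:\exists u\,Q(Y,u)\}$, where $Q$ is
  $\Pi^0_1(Z)$.  Suppose first that $H$ is comeager in $[\sigma]$ for
  some $\sigma\subset C$.  By the Jankov/von Neumann theorem, a
  witness $u$ can be chosen continuously on a dense $G_\delta$ subset
  of $[\sigma]$.  So there is a monotone map $c$ on the extensions of
  $\sigma$ such that each pair $(\tau\rest|c(\tau)|,c(\tau))$ lies in
  the tree for $Q$, and each set $\{\tau:|c(\tau)|\ge n\}$ is dense
  above $\sigma$.  This property of $c$ is arithmetical in $Z$, so we
  may take $c\in J$.  Applying $c$ to $C$ gives $u\in J[C]$ with
  $Q(C,u)$.

  In view of (a), this shows that $\omega_1^{Z\oplus C}=\omega_1^Z$
  for all $Z\in J$.  Thus $J[C]$ has the same ordinals as $J$.

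  It remains to show that if $H$ is comeager in no neighborhood of
  $C$, then $C\notin H$.  In this case, by the Baire property, each
  $C\rest n$ has an extension $\tau_n\in W$.  By Kreisel's theorem we
  may take $\langle\tau_n\rangle$ hyperarithmetical in $Z\oplus C$.
  By boundedness, the stages at which the $\tau_n$ enter $W$ are
  bounded below $\omega_1^{Z\oplus C}=\omega_1^Z$.  So some
  $W_0\subseteq W$ in $\HYP(Z)$, which we may take closed under
  extension, contains every $\tau_n$.  By genericity $C$ has an
  initial segment in $W_0$.  By (b) and genericity, $C\notin H$.
\end{proof}

Say that $P\subseteq\omega$ is \emph{sparse for} $J$ if for every
$g\in J$ there are infinitely many $m$ such that
$P\cap[m,g(m)]=\emptyset$.  The next lemma rests on the fact that a
sufficiently fast growing function computes the hyperjump
hyperarithmetically; see Solovay \cite{solovay}.

\begin{lem}\label{lem:sparse}
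  Given a real $B$ and an infinite $Q\subseteq\omega$, there is an
  infinite $P\subseteq Q$, uniformly recursive in $O^B\oplus Q$, which
  is sparse for every ideal containing $B$ but not $O^B$.
\end{lem}

\begin{proof}
  Let $T_e$, $e\in\omega$, be the usual list of trees recursive in
  $B$, and let $\ell_e$ be the leftmost path of $T_e$ when there is
  one.  Let $h(m)$ be the maximum of $m$ and all $\ell_e(t)$ with
  $e,t\le m$.  Then $h$ is nondecreasing and $h\le_TO^B$.

  If $g$ eventually dominates $h$, then $T_e$ has a path if and only
  if it has a path bounded by $g+c$ for some constant $c$.  By
  K\"onig's lemma, $O^B$ is then arithmetical in $g\oplus B$.  So no
  member of an ideal $J$ as in the statement eventually dominates $h$.

  Let $P=\{n_0<n_1<\cdots\}$, where $n_0=\min Q$ and $n_{j+1}$ is the
  least member of $Q$ greater than $h(n_j)$.  Let $g\in J$.  We may
  assume that $g$ is strictly increasing.  There are infinitely many
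  $m$ with $h(m)>g(g(m)+1)$.  For such an $m$, either $[m,g(m)]$
  misses $P$, or it contains some $n_j$.  In the second case
  \[
    g(n_j+1)\le g(g(m)+1)<h(m)\le h(n_j)<n_{j+1},
  \]
  so $[n_j+1,g(n_j+1)]$ misses $P$.
\end{proof}

In what follows, partial functions are identified with their graphs.

\begin{lem}\label{lem:hide}
  Let $I$ be a countable ideal.  There exist countable $\beta$-models
  $J_0\subseteq J_1\subseteq\cdots$, partial functions $d_0\subseteq
  d_1\subseteq\cdots\subseteq d$ from $\omega$ into $\{0,1\}$, and a
  real $E$, such that:
  \begin{enumerate}
  \item $J=\bigcup_kJ_k$ includes $I$ and has the same ordinals as
    $I$;
  \item $d_k\in I\cap J_k$, and $\dom(d\setminus d_k)$ is sparse for
    $J_k$;
  \item $d$ and some enumeration of $J$ are arithmetical in $E$;
  \item $E$ is definable with parameters over every $\beta$-model
    which includes $I$ and contains a total extension of $d$.
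  \end{enumerate}
\end{lem}

\begin{proof}
  Case 1: there is $B\in I$ with $O^B\notin I$.  By Lemma
  \ref{lem:beta}(b), let $J\supseteq I$ be a countable $\beta$-model
  with the same ordinals as $I$.  Then $O^B\notin J$.  Otherwise $J$,
  and hence $I$, would contain a well ordering of type $\omega_1^B$,
  and Spector's theorem would give $O^B\in I$.

  Apply Lemma \ref{lem:sparse} to $B$ and $Q=\omega$, obtaining $P$.
  Let $D\in2^\omega$ code an enumeration of $J$, and let $d$ send the
  $j$th member of $P$ to $D(j)$.  Put $J_k=J$, $d_k=\emptyset$ and
  $E=O^B\oplus D$.  Part 4 holds because $D$ is recursive in
  $O^B\oplus Y$ for any total $Y\supseteq d$.  The other parts are
  clear.

  Case 2: $I$ is closed under hyperjump.  Let $D_0,D_1,\dots$
  enumerate $I\cap2^\omega$.  We define reals $B_k\in I$, each having
  among its components the function $d_k$ and an infinite set $Q_k$
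  disjoint from $\dom(d_k)$.  Begin with $Q_0=\omega$,
  $d_0=\emptyset$ and $B_0=Q_0\oplus d_0$.

  Given $B_k$, let $J_k$ be obtained from $B_k$ by Lemma
  \ref{lem:low}, and let $P_k\subseteq Q_k$ be obtained from $B_k$ and
  $Q_k$ by Lemma \ref{lem:sparse}.  Thus $P_k$ is sparse for $J_k$.
  Write $P_k=\{n_0<n_1<\cdots\}$ and put
  \begin{gather*}
    d_{k+1}=d_k\cup\{(n_{2j},D_k(j)):j\in\omega\},\qquad
    Q_{k+1}=\{n_{2j+1}:j\in\omega\},\\
    B_{k+1}=(Q_{k+1}\oplus d_{k+1})\oplus(O^{B_k}\oplus D_k).
  \end{gather*}
  Finally, put $d=\bigcup_kd_k$ and $E=\bigoplus_kB_k$.

  Every member of $J_k$ is recursive in $B_{k+1}$.  So $J_k\subseteq
  J_{k+1}$, and $J=I$ is the set of reals recursive in some $B_k$.
  Parts 1 and 3 follow, and part 2 holds because $\dom(d\setminus
  d_k)\subseteq P_k$.

  For part 4, note that for any total $Y\supseteq d$ the real
  $B_{k+1}$ is computed from $Y\oplus O^{B_k}$, uniformly in $k$.  The
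  finite sequences $\langle B_0,\dots,B_k\rangle$ belong to $I$, and
  the hyperjump is absolute to $\beta$-models.  So this recursion
  defines $E$ from $Y$ over any $\beta$-model which includes $I$ and
  contains $Y$.
\end{proof}

Fix a countable ideal $I$ and objects as in Lemma \ref{lem:hide}.  We
now construct a frame.  Put
\[
  \XX=\{X:\forall i\,(X(i)<b(i))\},\qquad
  \XX_d=\{X\in\XX:X\supseteq d\}.
\]
Choose $C=(C_0,C_1,\dots)\in\XX_d\times\XX^\omega$, arithmetical in
$E$, which is $1$-generic in this space relative to the join of $d$
and an enumeration of $J$.  Write $C^s=(C_0,\dots,C_{s-1})$.

For $s\ge2$ let $\CC_{k,s}$ be Cohen forcing on
$\XX_{d_k}\times\XX^{s-1}$.  Its conditions are $s$-tuples of strings
of a common length, bounded by $b$, of which the first is consistent
with $d_k$.  Since each $b(i)$ is a power of $2$, this space may be
identified with $2^\omega$, recursively in $d_k$.

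We claim that $C^s$ is $\CC_{k,s}$-generic over $J_k$.  Let
$\mathcal{D}\in J_k$ be dense.  There is $g\in J_k$ such that every
condition of length $m$ has an extension in $\mathcal{D}$ of length at
most $g(m)$.  For infinitely many $m$, the interval $[m,g(m)]$ misses
$\dom(d\setminus d_k)$.  For these $m$, if the given condition is
consistent with $d$, then so is the extension.  Thus every condition
consistent with $d$ has an extension in $\mathcal{D}$ consistent with
$d$.  The claim now follows from the choice of $C$.

For $s\ge1$ put $U_s=J[C^s]$, and let $N=\bigcup_sU_s$.  Then $N$ is
the directed union of the sets $J_k[C^s]$, $s\ge2$.  By Lemma
\ref{lem:cohen}, $N$ is a $\beta$-model with the same ordinals as $I$.
Write $X=^*Y$ if $X$ and $Y$ differ at only finitely many places, and
put
\[
  V_0=\{X\in\XX_d:X=^*C_0\},\qquad
  V_s=\{X\in\XX:X=^*C_s\}\quad(s\ge1).
\]
By genericity the $V_s$ are pairwise disjoint, and $V_s\cap
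U_t=\emptyset$ whenever $t\le s$.

Let $\R$ consist of the basic relations and all the $U_s$ and $V_s$.
The set $N$ has an enumeration arithmetical in $E$, under which the
relations in $\R$ are arithmetical in $E$ with bounded complexity.  So
the frame $(N,\R)$ is recursive in some $\Omega$ which is arithmetical
in $E$.

\begin{lem}\label{lem:general}
  This frame is flexible.  Every real isolated over $0$ belongs to
  $I$.
\end{lem}

\begin{proof}
  We first describe a supply of solutions of an arbitrary condition
  $q$.  Fix one solution $\bar X$.  Choose $s\ge2$, exceeding the
  subscripts of all $U_t$ and $V_t$ mentioned in $q$, with $\bar X\in
  U_s$.  Choose $Z\in J$ and Turing functionals $\Phi_l$ with
  $X_l=\Phi_l(Z,C^s)$, subject to the following rules.
  \begin{itemize}
  \item If $V_t(x_l)$ belongs to $q$, then $\Phi_l$ simply overwrites
    a fixed initial segment of $C_t$ with the corresponding segment of
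    $X_l$.
  \item If $U_t(x_l)$ belongs to $q$, then $\Phi_l$ consults only $Z$
    and $C_0,\dots,C_{t-1}$.
  \end{itemize}
  These rules are compatible, by the disjointness noted above.

  Let $A\in I$ compute the parameters of the basic formulas in $q$,
  and choose $k$ with $A,Z\in J_k$.  Let $\chi(Z',C')$ say that each
  $\Phi_l(Z',C')$ is total and that these reals satisfy the basic
  formulas of $q$.  This is arithmetical in $A$.  Since $C^s$ is
  generic over $J_k$, some initial segment $\sigma$ of $C^s$ forces
  $\chi(Z,\cdot)$ in $\CC_{k,s}$.  We have:
  \begin{quote}
    $(\ddagger)\quad$ Suppose that $Z'\in J_k$ and that $\sigma$
    forces $\chi(Z',\cdot)$.  Let $C'\in\XX_d\times\XX^{s-1}$ extend
    $\sigma$ and differ finitely from $C^s$.  Then $\bar\Phi(Z',C')$
    is a solution of $q$.
  \end{quote}
  Indeed, $C'$ is also generic over $J_k$, so $\chi(Z',C')$ holds.
  The two rules guarantee the formulas $U_t(x_l)$ and $V_t(x_l)$.

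  To prove flexibility, let $Y\in U_t$ and put
  $\rho=\{U_t(x_0),V_t(x_1)\}$.  This has the solution $(Y,C_t)$.  Let
  $q\supseteq\rho$, and use the notation above.  For all large $i$ and
  all $v<b(i)$, changing $C_t(i)$ to $v$ yields, by $(\ddagger)$, a
  solution of $q$ with $x_0=X_0$ and $x_1[i]=v$.  This proves
  flexibility.

  Now let $X$ be isolated over $0$.  Adding the formula $x_0=0$ to an
  isolating condition, we get a condition $q$ all of whose solutions
  have $x_1=X$.  Again use the notation above.  Say that
  $\tau\in\CC_{k,s}$ \emph{splits} if it has two extensions on which
  $\Phi_1(Z,\cdot)$ gives different values at some argument.  There is
  $g\in J_k$ such that, whenever a condition of length $m$ splits, two
  extensions of length at most $g(m)$ witness this.

  Choose $m\ge|\sigma|$ such that $[m,g(m)]$ misses $\dom(d\setminus
  d_k)$, and put $\tau=C^s\rest m$.  Then $\tau$ does not split.
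  Otherwise the two witnessing extensions would be consistent with
  $d$.  Overwriting $C^s$ with them would give, by $(\ddagger)$, two
  solutions of $q$ with different values of $x_1$.

  Hence every value of $\Phi_1(Z,\tau')$, for $\tau'\supseteq\tau$ in
  $\CC_{k,s}$, agrees with $X$.  In particular $X\le_TZ\oplus d_k$, so
  $X\in J_k$.  Let $H$ be the set of reals $X'$ for which there exists
  $Z'$ such that
  \begin{quote}
    $\sigma$ forces $\chi(Z',\cdot)$, and every value of
    $\Phi_1(Z',\tau')$, for $\tau'\supseteq\tau$ in $\CC_{k,s}$,
    agrees with $X'$.
  \end{quote}
  Cohen forcing for a fixed arithmetical formula is arithmetical, so
  $H$ is $\Sigma^1_1(A\oplus d_k)$.  Also $X\in H$.

  Suppose that $H$ has another member.  Since $J_k$ is a $\beta$-model
  containing $X$, $A$ and $d_k$, there is then $X'\ne X$ in $H$ with a
  witness $Z'\in J_k$.  By $(\ddagger)$, $\bar\Phi(Z',C^s)$ is a
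  solution of $q$ with $x_1=X'$, which is impossible.  Thus $H=\{X\}$.
  It follows that $X\leh A\oplus d_k$, and so $X\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
  Given a countable ideal $I$, apply Theorem \ref{thm:code} to the
  frame just constructed, taking $S$ to code an enumeration of $I$.
  By part 1, $M$ meets the closure of $V_0$, so $M$ contains a total
  extension of $d$.  By Lemma \ref{lem:hide}, $E$ and hence $\Omega$
  are definable over $M$ with parameters.  By part 2, $S$ is definable
  over $M$.  Since $I\subseteq M$, every member of $I$ is a definable
  real of $M$.  By part 3 and Lemma \ref{lem:general}, there are no
  others.
\end{proof}

\section{Further results and a question}
\label{sec:wkl}

Simpson \cite[Questions 4.7 and 4.8]{symm} asked two questions about
uniqueness in $\WKLo$, the first of which he relates to a question of
Friedman.  We show that both have negative answers.  This section is
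independent of the preceding ones.  Here $X$, $Y$ and $Z$ range over
sets of integers, and $\REC$ is the class of recursive sets.

We start from an example of Ku\v{c}era, which Simpson used for a
related purpose in \cite{pizowkl}.  Let $\kappa$ be a one-to-one
recursive enumeration of the complete r.e.\ set $K$, and let
\[
  D=\{s:\exists t>s\,(\kappa(t)<\kappa(s))\}
\]
be its deficiency set.  This set is r.e.\ and not recursive.  By
Friedberg's splitting theorem, it is the disjoint union of two
recursively inseparable r.e.\ sets $B_0$ and $B_1$; see Soare
\cite{soare}.  Let $P$ be the $\Pi^0_1$ class of sets separating $B_0$
from $B_1$, and let $T$ be the usual recursive tree for $P$.

Let $\theta$ be the true $\Pi^0_3$ sentence which says that $\kappa$
is total and one-to-one with range $K$, that $D$ is the disjoint union
of $B_0$ and $B_1$, and that $P$ has no recursive member.  The theory
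$\WKLo+\theta$ proves that $P$ is nonempty.

\begin{lem}\label{lem:kucera}
  $\RCAo+\theta$ proves that, if two members of $P$ differ at
  infinitely many places, then $K$ exists.
\end{lem}

\begin{proof}
  The symmetric difference $W$ of the two members is disjoint from
  $D$.  So $\kappa$ is increasing on $W$, and hence unbounded on $W$.
  Given $n$, find $s\in W$ with $\kappa(s)\ge n$.  Then $n\in K$ if
  and only if $n=\kappa(t)$ for some $t\le s$.
\end{proof}

For a binary string $u$, let $T_u$ be the tree of all $\sigma\in T$
such that $\{j\}^\sigma(j)$ is undefined for each $j<|u|$ with
$u(j)=0$.  Let $\lambda(X)$ be the arithmetical formula
\begin{quote}
  $X\in P$, and for each $e\in X'$ the tree $T_{(X'\rest
    e)^\frown0}$ is finite.
\end{quote}
Here $X'$ is the Turing jump of $X$.  This formula describes the path
produced by the low basis theorem of Jockusch/Soare \cite{js}.  The
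fact that the construction works in $\IS_1$ goes back to
H\'ajek/Ku\v{c}era \cite{hk}.

\begin{lem}\label{lem:lambda}
  $\RCAo$ proves that $\lambda$ has at most one solution.  Every
  countable model of $\IS_1+\theta$ is the first order part of a model
  of $\WKLo$ in which $\lambda$ has a solution.  In the standard model
  the solution is low.
\end{lem}

\begin{proof}
  Suppose that $X$ and $Y$ are distinct solutions.  By bounded
  $\Sigma^0_1$ comprehension, there is a least $e$ at which their
  jumps differ, say $e\in X'\setminus Y'$.  Then $Y$ is a path through
  the finite tree $T_{(X'\rest e)^\frown0}$, which is absurd.

  Now work in a countable model of $\IS_1+\theta$.  The statement
  ``$T_u$ is infinite'' is $\Pi_1$.  So for each $n$ there is a
  lexicographically least $u_n$ of length $n$ with $T_{u_n}$ infinite.
  Clearly $u_n\subset u_{n+1}$.  If $e<n$, then all sufficiently long
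  $\sigma\in T_{u_n}$ have $\{e\}^\sigma(e)$ defined when $u_n(e)=1$,
  and none of them does when $u_n(e)=0$.

  Apply this to indices which query a single bit of the oracle, and
  use $\Sigma_1$ collection.  We find that for each $m$, if $n$ is
  large enough, then all sufficiently long members of $T_{u_n}$ have
  the same first $m$ bits.  These bits define a set $X$ which is a
  path through every $T_{u_n}$.  Hence $X'\rest n=u_n$ for all $n$,
  and $\lambda(X)$ holds.

  Since every initial segment of $X'$ is coded, induction holds for
  $\Sigma^0_1(X)$ formulas.  So the $\Delta^0_1(X)$ sets form a model
  of $\RCAo$.  By Harrington's theorem \cite[\S IX.2]{sosoa}, this
  extends to a model of $\WKLo$ with the same first order part.  In
  the standard model, the sequence $\langle u_n\rangle$ is recursive
  in $K$, so $X$ is low.
\end{proof}

\begin{thm}
  There is an arithmetical formula $\varphi(X)$, with no other free
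  variables, such that $\WKLo$ proves $\exists
  X\,(X\notin\REC\land\varphi(X))$ but does not prove that $\varphi$
  has two distinct solutions.
\end{thm}

\begin{proof}
  Let $\varphi(X)$ say: either $\theta$ fails, or else $X\in P$ and,
  if some finite modification of $X$ satisfies $\lambda$, then
  $\lambda(X)$.  This is arithmetical.

  Reason in $\WKLo$.  If $\theta$ fails, take any nonrecursive set.
  If $\theta$ holds, take $Z\in P$.  Let $X$ be a finite modification
  of $Z$ satisfying $\lambda$ if there is one, and let $X=Z$
  otherwise.  Then $X$ is nonrecursive and $\varphi(X)$ holds.

  On the other hand, the true solution $X_0$ of $\lambda$ is low.  By
  iterating the low basis theorem, we obtain an $\omega$-model of
  $\WKLo$ which contains $X_0$ but not $K$.  By Lemma
  \ref{lem:kucera}, every member of $P$ in this model is a finite
  modification of $X_0$.  So $X_0$ is the only solution of $\varphi$
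  there.
\end{proof}

\begin{thm}\label{thm:unique}
  There is a $\Sigma^1_1$ formula $\psi(X)$, with no other free
  variables, such that $\WKLo$ proves that $\psi$ has exactly one
  solution but does not prove $\exists X\,(X\in\REC\land\psi(X))$.
\end{thm}

\begin{proof}
  Let $\eta$ be the sentence $\theta\land\lnot\,\IS_2$.  By Leivant
  \cite{leivant}, no consistent extension of elementary arithmetic by
  $\Sigma_4$ sentences proves $\IS_2$.  Since $\IS_1+\theta$ is true
  and is axiomatized by $\Pi_3$ sentences, $\IS_1+\eta$ is consistent.

  In $\RCAo+\eta$ the set $K$ does not exist, because $\Sigma^0_1$
  induction relative to $K$ would yield $\IS_2$.  So by Lemma
  \ref{lem:kucera}, this theory proves that any two members of $P$
  differ finitely.  Let $\psi(X)$ be the disjunction of the following
  statements.
  \begin{enumerate}
  \item $\eta$ fails and $X=\emptyset$.
  \item $\eta$ holds and $\lambda(X)$.
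  \item $\eta$ holds, $X=\emptyset$, and there exists $Z\in P$ no
    finite modification of which satisfies $\lambda$.
  \end{enumerate}
  In prenex form this is $\Sigma^1_1$.

  Reason in $\WKLo$.  If $\eta$ fails, the unique solution of $\psi$
  is $\emptyset$.  Suppose that $\eta$ holds.  If $\lambda$ has a
  solution, then every member of $P$ is a finite modification of it.
  So 3 fails, and the unique solution of $\lambda$ is the unique
  solution of $\psi$.  If $\lambda$ has no solution, then 2 fails, and
  any member of $P$ witnesses 3 for $X=\emptyset$.  Thus $\psi$ has
  exactly one solution in every case.

  By Lemma \ref{lem:lambda}, there is a model of $\WKLo+\eta$ in which
  $\lambda$ has a solution.  There the solution of $\psi$ belongs to
  $P$, and so it is not recursive.
\end{proof}

\begin{rem}
  By Simpson/Tanaka/Yamazaki \cite{sty}, there is no example as in
  Theorem \ref{thm:unique} with $\psi$ arithmetical or $\Pi^1_1$.
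\end{rem}

We end with the natural common generalization of Theorem
\ref{thm:ideal} and part 1 of Theorem \ref{thm:rel}.  We have proved
it for principal $I$ with arbitrary $Y$, and for arbitrary $I$ with
$Y\in I$.  The proof of Lemma \ref{lem:general} does not control reals
isolated over other parameters.

\begin{que}\label{que:all}
  Let $I$ be a countable nonprincipal ideal.  Is there a $\beta$-model
  including $I$ in which, for all $X$ and $Y$, $X$ is definable from
  $Y$ if and only if $X\leh Y\oplus A$ for some $A\in I$?
\end{que}

\end{document}
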